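# h-perfection in P₅-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruhn and Fuchs characterised the $P_5$-free t-perfect graphs, that is, the $P_5$-free h-perfect graphs without $K_4$. We remove the restriction on cliques and characterise all $P_5$-free h-perfect graphs by forbidden induced subgraphs. We also prove that for these graphs the clique and odd-hole inequalities form a totally dual integral system, and that the stable set polytope has the integer decomposition property. In particular, every $P_5$-free t-perfect graph is strongly t-perfect, which answers a question of Cao and Wang.

## 1. Introduction

Graphs are finite and simple, and "contains" refers to induced subgraphs. A *hole* is an induced cycle of length at least 4, and an *antihole* is the complement of one. We call either *long* if it has at least 7 vertices. We write $C_p^r$ for the $r$th power of the $p$-cycle and $w(S)$ for $\sum_{v\in S}w(v)$.

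A graph $G$ is *h-perfect* if its stable set polytope $\mathrm{STAB}(G)$ is described by

$$x\ge 0,\qquad x(K)\le 1\ \ (K\text{ a clique}),\qquad x(Q)\le \tfrac{|Q|-1}{2}\ \ (Q\text{ an odd hole}). \tag{1}$$

This property passes to induced subgraphs. A graph is *t-perfect* if it is h-perfect and $K_4$-free. It is *strongly t-perfect* if it is $K_4$-free and (1) is totally dual integral (TDI).

For $w\in\mathbb Z_{\ge0}^{V(G)}$, let $\chi(G,w)$ be the least number of stable sets, with repetitions allowed, that cover every vertex $v$ at least $w(v)$ times.

### Previous results

Bruhn and Fuchs [3] proved that a $P_5$-free graph is t-perfect if and only if it has none of $K_4$, $W_5$, $C_7^2$, $\overline{C_{10}^2}$, $\overline{C_{13}^3}$ as a t-minor. They gave an equivalent list of eight forbidden induced subgraphs, and showed that these t-perfect graphs are 3-colourable.

Bruhn and Stein [4, 5] characterised claw-free t-perfect graphs and proved them strongly t-perfect. Cao and Wang [6] extended both results to fork-free graphs. They state as open whether all $P_5$-free t-perfect graphs are strongly t-perfect.

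Shepherd's theorem [13], quoted below, determines the h-perfect near-bipartite graphs. Benchetrit [1] used it to recognise h-perfect complements of line graphs.

The unweighted bound $\chi\le\max\{\omega,3\}$ for $P_5$-free h-perfect graphs follows from [3] and a lemma of Sebő; see [1]. Benchetrit [2] proved that $\chi(G,w)$ is always the round-up of its fractional relaxation for h-perfect line graphs and claw-free t-perfect graphs. He also showed that this can fail for 3-colourable t-perfect graphs. For colouring bounds on general t-perfect graphs, see [7, 12].

### New results

Start with a 5-hole $c_0c_1c_2c_3c_4$ and define four graphs.

- $F_1$, $F_2$ and $W_5$ have one further vertex. Its neighbourhood is $\{c_0,c_1,c_2\}$, $\{c_0,c_1,c_2,c_3\}$ and the whole hole, respectively.
- $F_3$ has three further vertices $u,v,z$, with $N(u)=\{c_0,c_2,c_3,z\}$, $N(v)=\{c_0,c_2,c_4,z\}$ and $N(z)=\{u,v\}$.

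Let
$$\mathcal F=\{F_1,\ F_2,\ F_3,\ W_5,\ \overline{C_{10}^2},\ \overline{C_{13}^3}\}\ \cup\ \{\overline{C_{2m+1}}:m\ge3\}.$$

**Theorem 1.** *Let $G$ be a $P_5$-free graph or, more generally, a graph in which no induced $P_5$ shares a vertex with an odd hole. The following are equivalent.*

(i) *$G$ is h-perfect.*

(ii) *$G$ contains no member of $\mathcal F$.*

(iii) *For every $w\in\mathbb Z_{\ge 0}^{V(G)}$,*
$$\chi(G,w)=\max\Big\{\max_{K\text{ clique}}w(K),\ \max_{Q\text{ 5-hole}}\lceil w(Q)/2\rceil\Big\}.$$

(iv) *The system (1) is TDI.*

Since $\overline{C_7}=C_7^2$ and longer odd antiholes contain $K_4$, the result of Bruhn and Fuchs is the equivalence (i)⇔(ii) for graphs that are both $P_5$-free and $K_4$-free. Theorem 1 allows arbitrary clique number, weakens $P_5$-freeness to a condition that every perfect graph satisfies, and adds (iii) and (iv). To my knowledge, these two properties are new even for $P_5$-free t-perfect graphs.

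**Corollary 2.**

(a) *Every $P_5$-free t-perfect graph is strongly t-perfect.*

(b) *If $G$ is $P_5$-free and h-perfect, then $\mathrm{STAB}(G)$ has the integer decomposition property: for each positive integer $k$, every integer point of $k\cdot\mathrm{STAB}(G)$ is a sum of $k$ incidence vectors of stable sets.*

(c) *h-perfection of $P_5$-free graphs can be tested in polynomial time.*

### Method

The proof in [3] rests on a lemma which says, roughly, that a graph with a 5-hole, all of whose 5-holes are dominating, is near-bipartite. This fails once $K_4$ is allowed: add to a 5-hole a triangle complete to $\{c_0,c_2,c_3\}$.

We work in the complement and rotate a 5-hole by exchanging one vertex at a time. If the rotation can never be brought to a stop, the graph is near-bipartite. Otherwise we find a place where the complement can be cut open. This produces a graph of the same class with fewer 5-holes.

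The classification of neighbours of a 5-hole and parts of Lemma 7 follow [3]. Lemma 9 uses the standard technique of peeling off tight sets, as in Sebő's lemma.

## 2. Preliminaries

We use the following published results.

**Perfect graphs** [8, 11]. Suppose $H$ has no odd hole and no odd antihole. Let $k\ge0$ be an integer, and let $w\in\mathbb Z_{\ge0}^{V(H)}$ satisfy $w(S)\le k$ for every stable set $S$. Then some $k$ cliques cover every vertex $v$ at least $w(v)$ times.

**Shepherd's theorem** [13]. A graph $G$ is *near-bipartite* if $G-N[v]$ is bipartite for all $v$. A *prime antiweb* is a graph $\overline{C_p^r}$ with $r\ge1$, $p\ge 2r+3$ and $\gcd(p,r+1)=1$. If $G$ is near-bipartite, then $\mathrm{STAB}(G)$ is described by nonnegativity and the inequalities
$$x(K)+\sum_{i=1}^s \frac{x(A_i)}{\alpha(A_i)}\le1.$$
Here $K$ is a possibly empty clique, $s\geq 0$, the $A_i$ induce prime antiwebs, and $K,A_1,\dots,A_s$ are disjoint and pairwise complete to each other.

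**Trotter's criterion** [14]. Let $p\ge2r+2$ and $p'\ge 2r'+2$. If $pr'\le p'r$ and $p'(r+1)\le p(r'+1)$, then $C_p^r$ contains $C_{p'}^{r'}$. (The vertices $\lfloor ip/p'\rfloor$ induce a copy.)

A long odd hole contains $P_5$, so the graphs in Theorem 1 have no long odd hole. The next lemma therefore proves (i)⇒(ii).

**Lemma 3.** *An h-perfect graph with no long odd hole contains no member of $\mathcal F$.*

*Proof.* It suffices to give, for each $F\in\mathcal F$, a nonnegative point outside $\mathrm{STAB}(F)$ that satisfies all clique and 5-hole inequalities. For $\overline{C_{2m+1}}$ take $x\equiv1/m$. The clique number is $m$, and $x(V)>2=\alpha$.

The other six graphs are $K_4$-free. Put $x=2/3$ on $c_4$ in $F_1$ and $F_2$, and on $c_1$ and $z$ in $F_3$. Put $x=1/3$ on all other vertices. Vertices of value $2/3$ lie in no triangle, and no edge or 5-hole contains two of them. So the required inequalities hold.

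For $F_1,F_2,F_3,\overline{C_{10}^2},\overline{C_{13}^3}$ we have $\alpha=2,2,3,3,4$, respectively, and $x(V)=\alpha+1/3$. For $W_5$, with rim $Q$ and hub $v$, the point violates the valid inequality $x(Q)+2x_v\le2$. ∎

We now pass to the complement. The complement of $P_5$ is the *house*: a 4-hole together with a *roof* vertex adjacent to exactly two consecutive vertices of the hole. Call a graph $H$ **admissible** if:

- **(A1)** no induced house shares a vertex with a 5-hole;
- **(A2)** $H$ has no long odd hole and no long odd antihole;
- **(A3)** for every 5-hole $Q$, every vertex outside $Q$ has two consecutive neighbours on $Q$;
- **(A4)** $H$ contains none of $\overline{F_3}$, $C_{10}^2$, $C_{13}^3$.

Condition (A3) says exactly that $\overline H$ contains none of $F_1,F_2,W_5$. Thus $H$ is admissible if and only if $\overline H$ satisfies both the hypothesis of Theorem 1 and (ii). Induced subgraphs of admissible graphs are admissible.

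Let $k\ge0$ be an integer. A weight $w\in\mathbb Z_{\ge0}^{V(H)}$ is **$k$-feasible** if $w(S)\le k$ for every stable set $S$ of $H$ and $w(Q)\le2k$ for every 5-hole $Q$. A **$k$-cover** of $w$ is a list of $k$ cliques of $H$, possibly empty or repeated, covering each vertex $v$ at least $w(v)$ times. Our main task is to prove the following.

**Proposition 4.** *In an admissible graph, every $k$-feasible weight has a $k$-cover.*

## 3. The structure around a 5-hole

Throughout this section $H$ is admissible, and adjacency refers to $H$. A **frame** is a labelled 5-hole $C=d_0d_2d_4d_6d_8$. Indices lie in $\mathbb Z_{10}$, and distances between indices are cyclic.

By (A3), a vertex $v\notin C$ has two consecutive neighbours on $C$. Up to symmetry, (A1) excludes two such neighbourhoods:

- if $N(v)\cap C=\{d_0,d_2,d_6\}$, the hole $vd_2d_4d_6$ has roof $d_0$;
- if $N(v)\cap C=\{d_0,d_2,d_4,d_6\}$, the hole $vd_6d_8d_0$ has roof $d_2$.

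Hence $V(H)$ is partitioned into $Z=\{v:C\subseteq N(v)\}$ and the ten sets
$$D_i=\{v:N[v]\cap C=\{d_{i-2},d_i,d_{i+2}\}\}\quad(i\text{ even}),$$
$$D_j=\{v:N[v]\cap C=\{d_{j-1},d_{j+1}\}\}\quad(j\text{ odd}).$$
A vertex of $D_h$ has **position** $h$. In particular, $d_i$ has position $i$.

If $i$ is even and $a\in D_i$, replacing $d_i$ by $a$ gives another frame. We call this **swapping in** $a$.

**Lemma 5.** *Let $i$ be even and $a\in D_i$. Swapping in $a$ leaves $Z$ unchanged. For $\varepsilon=\pm1$, the non-neighbours of $a$ in $D_{i+2\varepsilon}$ move to position $i+3\varepsilon$, and the neighbours of $a$ in $D_{i+3\varepsilon}$ move to position $i+2\varepsilon$. No other position changes.*

*Proof.* Let $i=0$, and put $I(v)=\{h:d_h\in N[v]\}$. In every frame, $I(v)$ consists of two, three or five cyclically consecutive even indices. The swap can change $I(v)$ only at the index $0$. The only pairs of allowed sets that differ exactly at $0$ are $\{2,4\},\{0,2,4\}$ and $\{6,8\},\{6,8,0\}$. ∎

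**Lemma 6.** *Let $i$ be even, $j$ odd, $a\in D_i$ and $\varepsilon=\pm1$.*

(a) *The vertex $a$ is adjacent to all other vertices of $D_{i-1}\cup D_i\cup D_{i+1}\cup Z$.*

(b) *Vertices whose positions are at distance 4 or 5 are nonadjacent.*

(c) *The vertex $a$ is complete to $D_{i-2}$ or to $D_{i+2}$.*

(d) *If $a$ has a neighbour $y\in D_{i+3\varepsilon}$, then $a$ is complete to $D_{i+2\varepsilon}$, and $y$ is adjacent to all other vertices of $D_{i+\varepsilon}\cup D_{i+3\varepsilon}$.*

(e) *If $u\in D_j$ has a neighbour in $D_{j-2}$, and $v\in D_{j+2}$ has a neighbour in $D_{j+4}$, then $u$ and $v$ are adjacent.*

*Proof.* By symmetry take $i=0$, $j=9$ and $\varepsilon=1$.

(a), (b). By Lemma 5, a vertex $v\notin D_2\cup D_3\cup D_7\cup D_8$ satisfies $a\in N[v]$ if and only if $d_0\in N[v]$. This gives (a). It also gives (b) when one of the positions is even. In the remaining case we may assume that $y\in D_1$ and $y'\in D_5$ are adjacent. Then the hole $yd_2d_4y'$ has roof $d_0$, contrary to (A1).

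(c) Suppose $u\in D_8$ and $v\in D_2$ are both nonadjacent to $a$. After swapping in $v$, the vertex $a$ has position 9 and $u$ still has position 8. This contradicts (a).

(d) If $v\in D_2$ is nonadjacent to $a$, then by (a) and (b), $ayvd_0$ is a hole with roof $d_8$. So $a$ is complete to $D_2$. Now swap in $a$. Then $y$ has position 2, and all former members of $D_1\cup D_3$ have position 1, 2 or 3. Apply (a).

(e) Let $u'\in D_7$ and $v'\in D_3$ be neighbours of $u\in D_9$ and $v\in D_1$, respectively. If $u$ and $v$ are nonadjacent, then $u'ud_0vv'd_4d_6$ is a 7-hole by (b). This contradicts (A2). ∎

**Lemma 7.**

(a) *Let $y,y'\notin Z$ be adjacent to each other and nonadjacent to some $z\in Z$. Then $y,y'\in D_j$ for a single odd $j$, and they have the same neighbours outside $D_j\cup Z$.*

(b) *Nonadjacent vertices of $Z$ have the same neighbours outside $Z$.*

(c) *There is no 4-hole $yy'z'z$ with $z,z'\in Z$ and $y,y'\notin Z$.*

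*Proof.* By Lemma 6(a), a vertex outside $Z$ with a non-neighbour in $Z$ has odd position.

(a) If the positions differ, then by Lemma 6(b) we may assume $y\in D_9$ and $y'\in D_1$. Then $C\cup\{y,y',z\}$ induces $\overline{F_3}$, with $(d_0,d_2,d_4,d_6,d_8,y,y')$ playing the roles of $(c_1,c_3,c_0,c_2,c_4,u,v)$. This contradicts (A4). So the positions agree, say $y,y'\in D_1$.

Suppose $p\notin D_1\cup Z$ is adjacent to $y$ but not to $y'$. By the assertion just proved, $p$ is adjacent to $z$. By Lemma 6(a), $p\notin D_0\cup D_2$. Hence some $d\in\{d_0,d_2\}$ lies outside $N[p]$. Now $pydz$ is a hole with roof $y'$, contrary to (A1).

(b) Let $z,z'\in Z$ be nonadjacent, and suppose $y\notin Z$ is adjacent to $z'$ but not to $z$. We may assume $y\in D_1$. Then the hole $z'd_4zd_0$ has roof $y$, contrary to (A1).

(c) Both $y$ and $y'$ would have odd position, so some vertex of $C$ is adjacent to neither. That vertex is a roof for the hole, contrary to (A1). ∎

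**Lemma 8.** *Every maximal clique of $H$ meets every 5-hole.*

*Proof.* Take the hole as a frame, and let $K$ be a maximal clique. We claim that the positions occurring in $K\setminus Z$ lie among four consecutive ones. If position $h$ occurs, Lemma 6(b) lets us represent all the positions by integers in $[h-3,h+3]$. No two of these differ by 4, 5 or 6, which proves the claim.

One of the two middle positions, say $i$, is even, and it is within distance 2 of all four. So $K\subseteq N[d_i]$, and maximality gives $d_i\in K$. ∎

## 4. From fractional to integral solutions

**Lemma 9.** *Let $H$ be admissible, and suppose $G=\overline H$ is h-perfect. Then every $k$-feasible weight on $H$ has a $k$-cover, and the system (1) for $G$ is TDI.*

*Proof.* We work in $G$. A *row* $R$ is either a nonempty clique, with rank $\rho(R)=1$, or a 5-hole, with rank $\rho(R)=2$. So $w$ is $k$-feasible exactly when $w(R)\le k\rho(R)$ for all rows. By Lemma 8,
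$$|S\cap R|\ge\rho(R)-1\quad\text{for every row $R$ and every maximal stable set $S$ of $G$.} \tag{2}$$

The hypotheses pass to induced subgraphs. In both inductions below we may therefore delete vertices of nonpositive weight, and assume that $G$ is nonempty and $w\ge1$.

*Covers.* We use induction on $k$. Since $w\geq 1$, we have $k\ge1$. By h-perfection, $w/k$ is a convex combination of incidence vectors of stable sets. Extend one with positive coefficient to a maximal stable set $S$.

If $w(R)=k\rho(R)$, then $|S\cap R|=\rho(R)$. Every other row satisfies $w(R)\le k\rho(R)-1$ as well as (2). Hence $w-\mathbf 1_S$ is $(k-1)$-feasible. Add $S$ to a $(k-1)$-cover of it.

*TDI.* Let $\alpha(w)$ be the maximum weight of a stable set. For integral $w$ we need a list of rows, of total rank at most $\alpha(w)$, covering each $v$ at least $w(v)$ times. We use induction on $w(V)$.

By h-perfection, $\alpha(w)$ is the maximum of $w^{\mathsf T}x$ subject to (1). Choose a row $R$ with positive multiplier in an optimal dual solution. By complementary slackness, every stable set of weight $\alpha(w)$ meets $R$ in $\rho(R)$ vertices. Every other maximal stable set has weight at most $\alpha(w)-1$ and satisfies (2). As $w-\mathbf 1_R\ge0$, it follows that $\alpha(w-\mathbf 1_R)\le\alpha(w)-\rho(R)$. Add $R$ to the list for $w-\mathbf 1_R$. ∎

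## 5. Rotating a frame

Call a frame **settled** if, for every even $i$, the set $D_i$ is complete to $D_{i+2}$ and anticomplete to $D_{i+3}$. For any frame define five **blocks**
$$B_m=D_{2m-1}\cup D_{2m}\qquad(m\in\mathbb Z_5).$$

**Lemma 10.** *Let $H$ be admissible with connected complement. Suppose $H$ has a frame but no settled frame. Then every vertex of $H$ lies on a 5-hole, and $\overline H$ is near-bipartite.*

*Proof.* Start from an arbitrary frame and repeat the following step.

1. If, for some even $i$, a vertex $a\in D_i$ has a neighbour in $D_{i+3}$, swap in $a$.
2. Otherwise, since the frame is not settled, there are an even $i$ and a vertex $a\in D_i$ with a non-neighbour in $D_{i-2}$. Swap in $a$.

In both cases $a$ is complete to $D_{i+2}$, by Lemma 6(d) or 6(c). By Lemma 5, the only possible moves are therefore between positions $i-3$ and $i-2$, which lie in the same block, and from position $i+3$ to $i+2$, which leads into the preceding block.

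In a step of type 2, the vertex $a$ has no neighbour in $D_{i+3}$. By Lemma 6(d) it has none in $D_{i-3}$ either. Such a step thus strictly decreases the number of vertices in even position.

So there are infinitely many steps of type 1, and each moves some vertex into the preceding block. Some vertex $v$ makes infinitely many such moves. Each goes from a position $2m+1$ to $2m$, and $v$ never changes block in any other way. Hence $v$ visits all ten positions.

We claim that every vertex $u\notin Z$ has even position at some time. Otherwise $u$ never moves, since every move changes parity. The positions of $u$ and $v$ are then at distance 1 at one time and at distance 5 at another. By Lemma 6(a) and (b), $u$ and $v$ are both adjacent and nonadjacent, a contradiction.

The set $Z$ never changes, so by the claim and Lemma 6(a) it is complete to $V(H)\setminus Z$. Since $\overline H$ is connected, $Z=\emptyset$. Thus every vertex can be swapped in at some time, and so lies on a 5-hole.

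Next, take two vertices with the same odd position in the starting frame. Just after the first step that moves either of them, one has even position and the other has position at distance at most 1 from it. So they are adjacent by Lemma 6(a). The starting frame was arbitrary, so in every frame all ten sets $D_h$ are cliques.

Finally, given any vertex, choose a frame in which it is $d_0$. Then
$$N[d_0]=(D_8\cup D_9)\cup D_0\cup(D_1\cup D_2).$$
The three parts are cliques. By Lemma 6(a) and (c), each vertex of $D_0$ is complete to the first part or to the third. Hence $N[d_0]$ is a union of two cliques, and $\overline H$ is near-bipartite. ∎

**Lemma 11.** *Under the hypotheses of Lemma 10, $\overline H$ is h-perfect.*

*Proof.* By Lemma 10 and (A1), $H$ contains no house. Suppose $H$ contains $C_p^r$ with $r\ge1$, $p\ge2r+3$ and $\gcd(p,r+1)=1$. We show that $(p,r)=(5,1)$. If $r=1$, then $p$ is odd and this follows from (A2). For $r\ge2$ there are three cases, each giving a contradiction.

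*Case $p\le4r$.* Write $p=2r+s+g$ with $2\le s\le r$ and $1\le g\le r$. The vertices $0,\ s,\ s+r,\ p-r$ form a 4-hole, and the vertex $1$ is a roof for it.

*Case $p\ge7(r+1)/2$.* Let $\ell\ge7$ be the largest odd integer with $\ell(r+1)\le2p$. Since $(\ell+2)/\ell\le9/7<2r/(r+1)$, we have $2p<(\ell+2)(r+1)<2\ell r$. By Trotter's criterion, $H$ contains $C_\ell$, contrary to (A2).

*Case $4r<p<7(r+1)/2$.* Here $(p,r)$ is one of $(9,2)$, $(10,2)$, $(13,3)$, $(17,4)$. The first violates coprimality, and the next two violate (A4). So does the last, because $C_{17}^4$ contains $C_{13}^3$ by Trotter's criterion.

Thus every prime antiweb in $\overline H$ is a 5-hole. By (A3), no vertex of $\overline H$ is complete to a 5-hole. Every inequality in Shepherd's theorem is therefore a clique or 5-hole inequality. ∎

## 6. Cutting at a settled frame

**Lemma 12.** *For a settled frame of an admissible graph, there is an odd $j$ such that $D_j$ is anticomplete to $D_{j+2}\cup D_{j+3}$.*

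*Proof.* Suppose not. Then for each odd $j$, some $y_j\in D_j$ has a neighbour in $D_{j+2}\cup D_{j+3}$. If that neighbour is in $D_{j+3}$, then $y_j$ is adjacent to $y_{j+2}$ by Lemma 6(d). So in either case $y_j$ has a neighbour $y'_{j+2}\in D_{j+2}$.

Lemma 6(e) shows that $y'_j$ is adjacent to $y_{j+2}$ for all odd $j$. Hence every $y_j$ has neighbours in both $D_{j-2}$ and $D_{j+2}$. A second application shows that $y_j$ is adjacent to $y_{j+2}$. By Lemma 6(b), the vertices $d_0,y_1,d_2,\dots,d_8,y_9$ now induce $C_{10}^2$, contrary to (A4). ∎

For the rest of this section, let $H$ be admissible and fix a settled frame **for which $Z$ is a clique**. Rotate the indices so that Lemma 12 holds with $j=9$, and put $A=D_0$. Since the frame is settled, Lemma 6 gives the following facts.

- Blocks that are not cyclically consecutive are anticomplete to each other.
- $B_5=D_9\cup A$, and $D_9$ is anticomplete to $B_1$.
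- $A$ is a clique and is complete to $B_1\cup Z$.

Define $H'$ from $H$ by **deleting all edges between $A$ and $B_1$, and adding a new vertex $b$ with neighbourhood $B_1\cup Z$.**

**Lemma 13.** *The graph $H'$ is admissible. Every 5-hole of $H'$ lies in $D_j\cup Z$ for some odd $j$, and so is a 5-hole of $H$. In particular, $H'$ has fewer 5-holes than $H$.*

*Proof.* Define layers $L_0=\{b\}$ and $L_m=B_m$ for $1\le m\le5$, ordered linearly. Every edge of $H'-Z$ lies within a layer or joins consecutive layers.

Let $\pi:V(H')\to V(H)$ send $b$ to $d_0$ and fix all other vertices. Call a vertex set *narrow* if it lies in the union of $Z$ and four consecutive layers. By the facts above, $\pi$ maps the subgraph of $H'$ induced by a narrow set isomorphically onto an induced subgraph of $H$. A set $U$ is narrow whenever $H'[U\setminus Z]$ is connected with diameter at most 3.

**Step 1. Let $Q$ be a hole of $H'$ of length at least 5 that meets $Z$. Then $Q$ is narrow. If $|Q|=5$, then $Q\subseteq D_j\cup Z$ for some odd $j$.**

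Let $z\in Q\cap Z$. The set $Q\setminus N[z]$ induces a path with at least two vertices, and it avoids the clique $Z\cup\{b\}$. By Lemma 7(a), this path lies in a single $D_j$ with $j$ odd. Each neighbour of $z$ on $Q$ is adjacent to an end of the path. So $Q\setminus Z$ lies in three consecutive layers, and $Q$ is narrow.

If $|Q|=5$, the path is an edge $yy'$. For each neighbour $p$ of $z$ on $Q$, the vertex $\pi(p)$ is adjacent in $H$ to exactly one of $y,y'$. Lemma 7(a) gives $\pi(p)\in D_j\cup Z$, and hence $p\in D_j\cup Z$.

**Step 2. Every hole $Q$ of $H'-Z$ is narrow.**

Otherwise $Q$ meets five consecutive layers $L_m,\dots,L_{m+4}$. Split $Q$ into two paths $P,P'$ between a vertex of $L_m$ and a vertex of $L_{m+4}$. Their interiors are disjoint and anticomplete, and each interior meets all three middle layers. So every vertex of $Q$ in a middle layer has a non-neighbour on $Q$ in the same layer. By Lemma 6(a), all these vertices have odd position.

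Put $j=2m+3$. Then $P$ has an edge $u'u$ with $u'\in D_{j-2}$ and $u\in D_j$. Likewise, $P'$ has an edge $vv'$ with $v\in D_{j+2}$ and $v'\in L_{m+4}=D_{j+4}\cup D_{j+5}$. Since $v$ has a non-neighbour in $D_{j+2}$, Lemma 6(d) excludes $v'\in D_{j+5}$.

By Lemma 6(e), $uv$ is an edge of $H$. Both its ends have odd position, so it is also an edge of $H'$. But it joins the interiors of $P$ and $P'$, a contradiction.

**Step 3. The graph $H'-Z$ has no 5-hole.**

Such a hole $Q$ would lie in three consecutive layers. Then $\pi(Q)$ would be a 5-hole of $H$ inside $B_{m-1}\cup B_m\cup B_{m+1}$ for some $m\in\mathbb Z_5$.

By (A3), the frame vertex in $B_{m-2}$ has two neighbours on $\pi(Q)$, and these must lie in $B_{m-1}$. Using the frame vertex in $B_{m+2}$, we also find two vertices of $\pi(Q)$ in $B_{m+1}$. So at most one vertex of $\pi(Q)$ lies in $B_m$. As $B_{m-1}$ is anticomplete to $B_{m+1}$, this contradicts the 2-connectivity of a cycle.

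Steps 1 and 3 prove the assertions about 5-holes. Indeed, $H$ and $H'$ agree on $Z\cup\bigcup_{j\text{ odd}}D_j$, and the frame is a 5-hole of $H$ only.

**Step 4. The graph $H'$ is admissible.**

(A1). Suppose a house $F$ of $H'$ meets a 5-hole $Q$. If $F-Z$ is connected, it has diameter at most 3, so $F$ is narrow. Then $\pi(F)$ is a house of $H$ meeting the 5-hole $Q$, which is impossible.

Otherwise the clique $F\cap Z$ disconnects $F$. The only such clique in a house consists of its two vertices of degree 3. So the 4-hole of $F$ has the form $yy'z'z$ with $z,z'\in Z$ and $y,y'\notin Z$. It avoids $b$, because $b$ is complete to $Z$. Hence it is a hole of $H$, contrary to Lemma 7(c).

(A2). By Steps 1 and 2, a long odd hole of $H'$ would be narrow, and would give one in $H$.

Suppose $Q$ is a long odd antihole of $H'$. The complement of $H'[Q\setminus Z]$ arises from a cycle of length at least 7 by deleting a stable set. So it is disconnected, or it is a path or cycle on at least six vertices. In each case $H'[Q\setminus Z]$ is connected with diameter at most 2. Thus $Q$ is narrow, and gives a long odd antihole of $H$, a contradiction.

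(A3). Let $Q\subseteq D_j\cup Z$ be a 5-hole, and let $v\notin Q$. Unless $v=b$, or $v\in A$ and $j=1$, the vertex $v$ has the same neighbours on $Q$ as it has in $H$. In these two exceptional cases, $v$ is complete to $Z$ and is complete or anticomplete to $D_j$. It then has the same neighbours on $Q$ as $d_{j+1}$ or $d_{j+3}$ has in $H$. So (A3) for $H'$ follows from (A3) for $H$.

(A4). In each of the three forbidden graphs, every vertex lies on a 5-hole. For $\overline{F_3}$, use the complements of the holes $c_0c_1c_2c_3c_4$ and $zuc_3c_4v$ of $F_3$. For $C_{10}^2$ and $C_{13}^3$, use the rotations of $\{0,2,4,6,8\}$ and $\{0,3,5,8,10\}$. A copy in $H'$ would therefore lie in $Z\cup\bigcup_{j\text{ odd}}D_j$, where $H$ and $H'$ agree. ∎

**Lemma 14.** *For every $k$-feasible weight $w$ on $H$, there is a $k$-feasible weight $w'$ on $H'$ such that any $k$-cover of $w'$ yields a $k$-cover of $w$.*

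*Proof.* Let $T$ be a maximum-weight stable set of $H-(A\cup B_1\cup Z)$, and put $t=k-w(T)\ge0$. Define
$$w'(b)=t,\qquad w'(a)=\max\{w(a)-t,0\}\ \ (a\in A),\qquad w'(v)=w(v)\ \text{ otherwise}.$$

In a $k$-cover of $w'$, at least $t$ cliques contain $b$. These cliques lie in $\{b\}\cup B_1\cup Z$. Replace $b$ by all of $A$ in each of them. All members of the list are now cliques of $H$, and each vertex of $A$ is covered at least $t$ more times than before. This is a $k$-cover of $w$.

It remains to show that $w'$ is $k$-feasible. By Lemma 13, the 5-holes of $H'$ are 5-holes of $H$ that avoid $A$, so their weights are unchanged.

Let $S$ be a stable set of $H'$. We may assume that $w'>0$ on $S$. Since $A$ is a clique, $|S\cap A|\le1$. Three cases are immediate.

- If $S\cap A=\emptyset$ and $b\notin S$, then $S$ is stable in $H$, and $w'(S)=w(S)\le k$.
- If $S\cap A=\emptyset$ and $b\in S$, then $S\setminus\{b\}$ avoids $A\cup B_1\cup Z$. So $w'(S)\le t+w(T)=k$.
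- If $S\cap A=\{a\}$ and $S\cap B_1=\emptyset$, then $S\setminus\{b\}$ is stable in $H$. Since $w'(a)+w'(b)=w(a)$, we get $w'(S)\le w(S\setminus\{b\})\le k$.

In the remaining case, $S\cap A=\{a\}$ and $S\cap B_1\ne\emptyset$. Then $b\notin S$ and $S\cap Z=\emptyset$. As $w'(S)=w(S)-t$, we must prove that
$$w(S)+w(T)\le2k. \tag{3}$$

Let $J=H[S\cup T]$. The only edges of $H[S]$ join $a$ to $S\cap B_1$. In particular, the vertices of $S\cap T$ are isolated in $J$.

We claim that $J$ is triangle-free. A triangle would consist of $a$, a vertex $y\in S\cap B_1$, and a vertex $v\in T$. Since $v\notin Z$ and $v$ has neighbours in both $B_5$ and $B_1$, it lies in $B_5\cup B_1$. As $T$ avoids $A\cup B_1$, we get $v\in D_9$. But $D_9$ is anticomplete to $B_1$. This proves the claim.

If $J$ is bipartite, split $J-(S\cap T)$ into two stable sets and add $S\cap T$ to both. Each has weight at most $k$, which gives (3).

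Otherwise $J$ has an odd hole $Q$, of length 5 by (A2). By (A3), any further vertex of $J$ would create a triangle. Hence $J=Q$. Then $J$ has no isolated vertex, so $S\cap T=\emptyset$, and $w(S)+w(T)=w(Q)\le2k$. ∎

## 7. Proofs of the main results

**Proof of Proposition 4.** We use induction on the number of 5-holes and, subject to that, on the number of vertices. Let $w$ be a $k$-feasible weight on an admissible graph $H$.

If $H$ has no 5-hole, apply (A2) and the theorem on perfect graphs.

If $\overline H$ is disconnected, then $V(H)$ splits into two nonempty sets that are complete to each other. By induction each has a $k$-cover. Take the unions of corresponding cliques.

So assume that $H$ has a frame and $\overline H$ is connected. If no frame is settled, Lemmas 11 and 9 give a $k$-cover. Otherwise fix a settled frame. If $Z$ is a clique, then $H'$ is admissible and has fewer 5-holes by Lemma 13, and we finish by Lemma 14 and induction.

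Finally, suppose $z,z'\in Z$ are distinct and nonadjacent. Let $M$ be the vertex set of the component of $\overline H[Z]$ containing them. By Lemma 7(b), each vertex outside $M$ is complete or anticomplete to $M$ in $H$. Since $\overline H$ is connected, some such vertex is anticomplete to $M$. By (A3), $H[M]$ therefore has no 5-hole. Let $\mu$ be the maximum weight of a stable set of $H[M]$. By the theorem on perfect graphs, $w|_M$ has a $\mu$-cover.

Let $H_0=H-(M\setminus\{z\})$. Give $z$ weight $\mu$ and keep all other weights. This weight is $k$-feasible on $H_0$, for two reasons:

- In a stable set of $H_0$, the vertex $z$ can be replaced by a stable subset of $M$ of weight $\mu$.
- The vertex $z$ lies on no 5-hole of $H_0$. Otherwise $z'$ would have exactly two neighbours on that hole, and they would be nonconsecutive, contrary to (A3).

By induction the weight on $H_0$ has a $k$-cover. In $\mu$ of its cliques that contain $z$, replace $z$ by the respective cliques of the $\mu$-cover of $w|_M$. This gives a $k$-cover of $w$. ∎

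**Proof of Theorem 1.** Lemma 3 gives (i)⇒(ii).

Assume (ii), so that $\overline G$ is admissible. The right-hand side in (iii) is the least $k$ for which $w$ is $k$-feasible on $\overline G$. It is a lower bound for $\chi(G,w)$, because a stable set meets a clique at most once and a 5-hole at most twice. It is an upper bound by Proposition 4. This proves (iii).

Assume (iii), and let $x$ be a rational solution of (1). Choose a positive integer $k$ such that $w=kx$ is integral. By (iii), some $k$ stable sets cover $w$. After surplus occurrences of vertices are removed, their incidence vectors sum to $w$. Hence $x\in\mathrm{STAB}(G)$. Since (1) defines a rational polytope, (i) follows.

The equivalent conditions (i) and (ii) imply (iv) by Lemma 9. Conversely, a TDI system with integral right-hand side defines an integral polyhedron [10], so (iv) implies (i). ∎

**Proof of Corollary 2.** Part (a) is the implication (i)⇒(iv) for $K_4$-free graphs. The decomposition required in (b) was constructed in the proof of (iii)⇒(i).

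For (c), we test condition (ii). The six fixed graphs can be found by enumeration. Long odd antiholes can be found by running the algorithm of Chudnovsky, Scott and Seymour [9] on $\overline G$. For each fixed $\ell$, that algorithm decides in polynomial time whether a graph has an odd hole of length at least $\ell$. ∎
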